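\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ft}{F_{\rm tot}}
\newcommand{\step}[1]{\vspace{4mm}\noindent{\sc STEP #1.}\vspace{2mm}\par}

\begin{document}

\begin{center}
{\LARGE Completeness and Monodromy\\[2mm] of the Bethe Ansatz\\[3mm]
for the One-dimensional Hubbard Model}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Hubbard ring of any length $L\ge3$ with a generic spin-dependent flux. We show that a complete set of eigenstates with given particle numbers and momentum is obtained from \emph{any one} Bethe state by analytic continuation in the coupling. In fact the monodromy of the Lieb--Wu equations is the full symmetric group at each momentum. This holds in every interacting sector except the one with $L/2$ electrons of each spin, where it is false. It follows that the characteristic polynomial of the hamiltonian is irreducible at each momentum, that the spectrum is generically nondegenerate, and that translations give all coupling-independent symmetries of a sector. The string hypothesis is not used.
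\end{abstract}

\section{Introduction}

The Hubbard chain was solved by Lieb and Wu \cite{lw} with the nested Bethe Ansatz. Essler, Korepin and Schoutens \cite{eks} counted the Bethe states together with their $SO(4)$ descendants and arrived at $4^L$, the dimension of the Hilbert space. Their count assumes that the solutions of the Bethe equations are enumerated by Takahashi's string quantum numbers \cite{taka}. Without this assumption, solutions have been counted for one down spin \cite{deg,nd}, and real solutions with the ground state quantum numbers have been shown to exist \cite{gold}. For the \emph{inhomogeneous} twisted Hubbard transfer matrix, simplicity of the spectrum follows from separation of variables \cite{mnv}. For rational spin chains there are full completeness theorems \cite{tv,mtv,clv}.

Completeness says that all solutions together give all eigenstates. In this paper we prove a stronger property: one solution for each momentum is enough, because the others are its analytic continuations. We also determine which permutations of the solutions arise in this way.

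The idea of reaching excited states by continuation in a parameter goes back to Bender and Wu \cite{bw} and, for integrable models, to Dorey and Tateo \cite{dt}. Prolhac \cite{pro} described the resulting Riemann surface for the totally asymmetric exclusion process, and Galois groups for the ground states of short Heisenberg chains were studied in \cite{bm}. Degeneracies and coupling-independent symmetries of Hubbard rings were examined in \cite{hl,yas}, with detailed results for small $L$. We know of no earlier determination of the monodromy of the Lieb--Wu equations.

\vspace{4mm}

On a periodic lattice of length $L\ge3$, even or odd, the hamiltonian is
\begin{equation}
H=-\sum_{j=1}^L\sum_{\sigma=\uparrow,\downarrow}
\bigl(e^{i\phi_\sigma}c^\dagger_{j,\sigma}c_{j+1,\sigma}
+e^{-i\phi_\sigma}c^\dagger_{j+1,\sigma}c_{j,\sigma}\bigr)
+U\sum_{j=1}^L(n_{j,\uparrow}-\tfrac12)(n_{j,\downarrow}-\tfrac12).
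\end{equation}
The model of \cite{eks} has $\phi_\uparrow=\phi_\downarrow=0$. Let $N$ and $M$ be the numbers of up and down spins, and $N_e=N+M$. Spin reversal and the particle-hole transformation only change the fluxes, and for $M=0$ the electrons are free. We therefore take
\[
1\le M\le N,\qquad N+M\le L .
\]
We put
\[
u=-ie^{i\phi_\uparrow},\quad v=-ie^{i\phi_\downarrow},\quad a=u^L,\quad b=v^L,\quad
\ka=\tfrac{i}{2}U,\quad \omega=e^{2\pi i/L}.
\]
The parameters may be complex. ``Generic'' means outside the zero set of a nonzero polynomial, so almost all real fluxes are generic.

In place of the momenta $k_j$ and rapidities $\Lambda_l$ we use $z_j=-ie^{ik_j}$, $x_j=z_j+z_j^{-1}=2\sin k_j$ and $\la_l=2\Lambda_l$. The Lieb--Wu equations with flux \cite{lw,ss} are
\begin{equation}\label{LW}
z_j^L=a\prod_{l=1}^M\frac{x_j-\la_l+\ka}{x_j-\la_l-\ka},\qquad
\prod_{j=1}^{N_e}\frac{x_j-\la_l+\ka}{x_j-\la_l-\ka}
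=\frac ba\prod_{l'\ne l}\frac{\la_{l'}-\la_l+2\ka}{\la_{l'}-\la_l-2\ka}.
\end{equation}
We call a solution \emph{admissible} if the $z_j$ are nonzero and distinct, the $\la_l$ are distinct, and no numerator or denominator vanishes. Solutions that differ by a reordering are identified.

Let the electrons sit at $r_1\le\dots\le r_{N_e}$, with the down spins in places $y_1<\dots<y_M$ of this list. Up to the gauge factor $\exp(-i\sum_j\phi_{\sigma_j}r_j)$, the Bethe wave function \cite{woy,eks} is
\begin{equation}\label{wf}
\begin{split}
\psi={}&\sum_{\pi\in S_{N_e}}{\rm sgn}(\pi)\,e^{i\sum_jk_{\pi(j)}r_j}
\sum_{\rho\in S_M}\prod_{l<l'}\frac{\la_{\rho(l)}-\la_{\rho(l')}-2\ka}{\la_{\rho(l)}-\la_{\rho(l')}}\\
&\times\prod_{l=1}^M\Bigl[\frac1{x_{\pi(y_l)}-\la_{\rho(l)}-\ka}
\prod_{j<y_l}\frac{x_{\pi(j)}-\la_{\rho(l)}+\ka}{x_{\pi(j)}-\la_{\rho(l)}-\ka}\Bigr].
\end{split}
\end{equation}
We take one fact from the Bethe Ansatz literature \cite{lw,ss,woy}. For an admissible solution, $\psi$ satisfies $H\psi=E\psi$ and has lattice momentum $2\pi P/L$, where
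\begin{equation}\label{EP}
E=-2\sum_j\cos k_j+\frac U2\Bigl(\frac L2-N_e\Bigr),\qquad
\prod_jz_j=u^Nv^M\omega^P,\quad P\in\ZZ_L .
\end{equation}

\vspace{3mm}
\noindent{\bf Theorem.} {\it
{\rm(A)} For generic $(u,v,U)$, the equations \eqref{LW} have exactly $\binom LN\binom LM$ admissible solutions, and their wave functions form a basis of the sector $(N,M)$.

Now let $M<L/2$, and fix generic fluxes.

{\rm(B)} For each $P$, every permutation of the admissible solutions of momentum $P$ is produced by continuation along a closed path in the complex $U$-plane.

{\rm(C)} On the states of momentum $P$, the polynomial $\det(E-H)$ is irreducible in $\mathbb C[E,U]$, and its Galois group over $\mathbb C(U)$ is the full symmetric group. For all but finitely many $U$, the spectrum of $H$ on the whole sector $(N,M)$ is nondegenerate. Any operator on this sector that commutes with $H$ for all $U$ is a function of the translation operator.}
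\vspace{3mm}

Part (A) is preparatory and analogous to \cite{tv}. The main result is (B). It says in particular that, apart from momentum, no classification of the solutions survives continuation in $U$. The condition $M<L/2$ removes only the sector $N=M=L/2$, and there (B) is false.

At zero flux (B) and (C) cannot be expected, because of $SO(4)$ and the further degeneracies found in \cite{hl,yas}. What the theorem gives there is a statement about limits. For $M<L/2$ and every real $U$, the sector has an orthonormal eigenbasis, descendants included, whose members of momentum $P$ are all limits of continuations of a single Bethe state. We do not claim that these limits are regular Bethe states in the sense of \cite{eks}.

In section 2 we count and label the solutions and describe certain explicit monodromies. These are derived in Appendix A from the branch points near $SO(4)$ symmetric fluxes. In section 3 we show that they generate the symmetric group. Appendix B treats the sectors $M=N=1$ and $M=N=L/2$.

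\section{Solutions of the Bethe equations with flux}

Put $\tau_a=a+a^{-1}$, $\tau_b=b+b^{-1}$, and assume $\Delta=\tau_a-\tau_b\ne0$. Define the monic polynomial $T$ by $T(z+z^{-1})=z^L+z^{-L}$, and write $f_\pm(x)=f(x\pm\ka)$. We replace \eqref{LW} by two equations for monic polynomials $A,\bar A,B,\bar B$ of degrees $N$, $L-N$, $M$, $L-M$:
\begin{equation}\label{QQ}
\begin{gathered}
B\bar B-A\bar A=\Delta,\\
aB_+\bar B_-+a^{-1}B_-\bar B_+-bA_+\bar A_--b^{-1}A_-\bar A_+=\Delta\,T .
\end{gathered}
\end{equation}
These are $2L$ equations for $2L$ coefficients. Functional relations of this type for the Hubbard model are due to \cite{ccmt,ev}. We derive what we need by the partial fraction method of \cite{ps}.

Take an admissible solution with $\ka\neq0$, and put $B=\prod(x-\la_l)$ and $Z=\prod(x-x_j)$. The second set of equations \eqref{LW} says that
\begin{equation}\label{res}
aZ(\la-\ka)B(\la+2\ka)+bZ(\la+\ka)B(\la-2\ka)=0
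\end{equation}
at each zero $\la$ of $B$. So the residues of $Z/(B_+B_-)$ at $\la+\ka$ and $\la-\ka$ are in the ratio $a:(-b)$. Since $f\mapsto af_--bf_+$ is a bijection on polynomials, we can write $(a-b)Z/(B_+B_-)=af_--bf_+$ with $f=A/B$ for a polynomial $A$. Thus
\begin{equation}\label{wr1}
(a-b)Z=aB_+A_--bB_-A_+ .
\end{equation}
By the first set of equations, $R(z)=z^LB_--aB_+$, taken at $x=z+z^{-1}$, vanishes at every $z_j$. Therefore
\[
R(z)R(z^{-1})=B_-^2+a^2B_+^2-aTB_+B_-=-aZ\bar Z
\]
with $\bar Z$ monic of degree $L+M-N$. Evaluation at $\la\pm\ka$ shows that $\bar Z$ obeys \eqref{res} with $b^{-1}$ in place of $b$. Hence
\begin{equation}\label{wr2}
(a-b^{-1})\bar Z=aB_+\bar A_--b^{-1}B_-\bar A_+
\end{equation}
for a polynomial $\bar A$. We multiply \eqref{wr1} by \eqref{wr2} and use $(a-b)(a-b^{-1})=a\Delta$:
\[
a^2B_+^2(A\bar A+\Delta)_-+B_-^2(A\bar A+\Delta)_+
=aB_+B_-\bigl(bA_+\bar A_-+b^{-1}A_-\bar A_++\Delta T\bigr).
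\]
Setting $x=\la+\ka$ shows that $B$ divides $A\bar A+\Delta$. We call the quotient $\bar B$ and divide by $aB_+B_-$ to get \eqref{QQ}.

\vspace{3mm}

Next we bound the solutions of \eqref{QQ}. Put
\[
Y=A\bar A+\tau_a=B\bar B+\tau_b,\qquad W_A=A'\bar A-A\bar A',\qquad
V_A=A''\bar A-2A'\bar A'+A\bar A'',
\]
and define $W_B,V_B$ in the same way. Taylor expansion in $\ka$ gives the finite sum
\begin{equation}\label{taylor}
\Delta(T-Y)=\ka\bigl[(a-a^{-1})W_B-(b-b^{-1})W_A\bigr]
+\tfrac12\ka^2(\tau_aV_B-\tau_bV_A)+\dots,
\end{equation}
in which the term $\ka^j$ carries $j$ derivatives. Suppose that $a^{\pm1}$, $b^{\pm1}$, $\ka$ and
\[
\epsilon_0=|\ka|\,\bigl(|a-a^{-1}|+|b-b^{-1}|+|\ka|\bigr)/|\Delta|
\]
are bounded. Let $\varrho$ be the largest modulus of a zero of the four polynomials. If $\varrho\ge1$, then by \eqref{taylor} the coefficients of $\varrho^{-L}(T-Y)(\varrho x)$ are $O(\epsilon_0/\varrho)$. If $\varrho\to\infty$, both $\varrho^{-L}(A\bar A)(\varrho x)$ and $\varrho^{-L}(B\bar B)(\varrho x)$ would tend to $x^L$, although one of them has a zero on the unit circle. We conclude that
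\begin{equation}\label{bound}
\text{all zeros stay bounded, and}\quad Y=T+O(\epsilon_0).
\end{equation}
In particular, the solution set of \eqref{QQ} projects properly to the space of parameters with $\Delta\ne0$.

At $\ka=0$ the equations read $A\bar A=T-\tau_a$ and $B\bar B=T-\tau_b$. For $a^2,b^2\ne1$ the right hand sides have simple zeros, so the Jacobian is nonzero at every solution. The solutions are
\[
A=\prod_{j\in I}(x-u\omega^j-u^{-1}\omega^{-j}),\qquad
B=\prod_{j\in K}(x-v\omega^j-v^{-1}\omega^{-j}),
\]
where $I,K\subset\ZZ_L$, $|I|=N$ and $|K|=M$. We call $X=(I,K)$ a \emph{label}. By properness there is a polynomial $\delta(u,v,\ka)$, with $\delta(u,v,0)\not\equiv0$, such that over $\delta\neq0$ the solutions form an unramified covering with one sheet for each label.

\vspace{3mm}

We can now prove (A). Fix a label. Look for $z_1,\dots,z_N$ near the points $u\omega^j$, $j\in I$, and for $z_{N+1},\dots,z_{N_e}$ near the points $v\omega^j$, $j\in K$. Put $\la_l=x_{N+l}+\ka t_l$. In the variables $z_j,t_l$ the equations \eqref{LW} are analytic at $\ka=0$, where they become
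\[
z_j^L=a\quad(j\le N),\qquad z_{N+l}^L=a\,\frac{t_l-1}{t_l+1},\qquad \frac{t_l-1}{t_l+1}=\frac ba .
\]
The Jacobian is triangular and nonzero. For small $\ka\ne0$ we thus get an admissible solution, which lies on the sheet $(I,K)$. It is the only one on that sheet. Indeed $B$ and \eqref{wr1} determine the $\la_l$ and $x_j$, and since $T(x_j)\ne\pm2$, the first equation \eqref{LW} distinguishes $z_j$ from $z_j^{-1}$.

As $\ka\to0$, the terms of $\ka^M\psi$ that survive are those with $\pi(y_l)=N+\rho(l)$ for all $l$. Their sum is a nonzero multiple of the Slater determinant with up momenta $2\pi I/L$ and down momenta $2\pi K/L$. These determinants form a basis.

So on a nonempty open set of parameters, the admissible solutions correspond bijectively to the solutions of \eqref{QQ} and give a basis. The parameters with this property form a constructible set, so the property is generic. This proves (A).

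\vspace{3mm}

Consider the $(u,v)$ with $\Delta\neq0$, $a^2,b^2\ne1$ and $\delta(u,v,0)\ne0$ for which $\delta(u,v,\cdot)$ has maximal degree and the maximal number of distinct zeros. They form a connected Zariski open set. Over it the punctured $\ka$-planes form a locally trivial bundle, and along the section $\ka=0$ the sheets keep their labels. Loops based at $U=0$ therefore give a group $\Gamma$ of permutations of the labels which is \emph{the same for all generic fluxes}. This lets us combine monodromies found at different fluxes. By \eqref{EP}, $\Gamma$ preserves each of the sets
\[
\Omega_P=\Bigl\{(I,K):\ \sum_{j\in I}j+\sum_{j\in K}j\equiv P \pmod L\Bigr\}.
\]

We call the elements of $\ZZ_L$ \emph{modes}. The \emph{bond} $r$ is the pair $\{r,r+1\}$, and $s_r$ interchanges its two modes. A bond is a \emph{wall} of $I$ if exactly one of its modes lies in $I$, so a wall has two possible orientations. The \emph{collision} $(r,r')$ is allowed on $(I,K)$ if $r$ is a wall of $I$ and $r'$ is a wall of $K$ with the opposite orientation. It produces $(s_rI,s_{r'}K)$ and conserves momentum.

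To a mode $j$ outside the bond $r$ we give the coordinate $y\equiv j-r-\frac{L+1}2\pmod L$, with $|y|\le\frac{L-3}2$, and the weight
\begin{equation}\label{w}
w_r(j)=w(y)=\frac1{2\cos\frac\pi L+2\cos\frac{2\pi y}L}
=\frac14\sec\frac{\pi(y-\frac12)}L\,\sec\frac{\pi(y+\frac12)}L .
\end{equation}
The function $w$ is positive, even and increasing in $|y|$. It is strictly convex, because $\log\sec$ is. Let $F_r(I)$ be the total weight of the modes of $I$ outside the bond $r$, and let $\Ft=F_r(\ZZ_L)$. For even $L$ we write $h=L/2$. For odd $L$ every alternative involving $h$ below is absent.

In Appendix A we prove that $\Gamma$ contains the following permutations $\gamma(r,r';f,f')$, where $f$ and $f'$ are weights of sets of modes. On a label $(I,K)$, the permutation $\gamma(r,r';f,f')$ performs
\begin{equation}\label{gen}
\begin{array}{ll}
(r,r'), & \text{if allowed and }F_r(I)=f,\ F_{r'}(K)=f';\\[1mm]
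(r+h,r'+h), & \text{if allowed and }F_{r+h}(I)=\Ft-f,\ F_{r'+h}(K)=\Ft-f'.
\end{array}
\end{equation}
It may perform both collisions, one, or none. We call these permutations \emph{generators}.

\section{Connecting the eigenstates}

We shall show that the generators produce all permutations of $\Omega_P$. As an example take $L=4$, $N=2$, $M=1$. A label in $\Omega_P$ is determined by $I$, so there are six. The weight of $K$ is always $0$, so a generator uses only one line of \eqref{gen}. Momentum fixes the up spin that does not collide. Each collision in $\Omega_P$ is therefore a transposition, and together they generate $S_6$. Already here the energies cannot be expressed by radicals in $U$.

In general a generator moves many labels at once, and we proceed in three steps. We prove transitivity, then find one generator that acts on $\Omega_P$ as a transposition, and finally obtain all other transpositions from it.

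The system \eqref{QQ} is invariant under $(A,\bar A,u)\leftrightarrow(B,\bar B,v)$, which exchanges $I$ and $K$. It is also invariant under $A\leftrightarrow\bar A$, $v\to v^{-1}$, which sends $(I,K)$ to $(I^c,-K)$. Both maps respect the division by momentum. In the three steps we may therefore assume
\[
|I|=n,\quad |K|=m,\qquad 1\le n\le m\le L/2,\quad n<L/2 .
\]
``Orbit'' refers to the group formed by the generators.

\step1

We first show that every orbit contains a label with $I=I_0=\{1,\dots,n\}$. Any wall $r$ of $I$ can be paired with a wall of $K$ of opposite orientation. The generator that performs this collision changes $I$ into $s_rI$ or $s_rs_{r+h}I$. For odd $L$ the claim follows at once.

Let $L$ be even. The second outcome requires that $r+h$ is a wall too and that $F_r(I)+F_{r+h}(I)=\Ft$. Put $\nu(j)=1_I(j)+1_I(j+h)-1$ for $j\in\ZZ_h$. If $r$ and $r+h$ are both walls, then $\nu(r)+\nu(r+1)=0$. Using $w_r(r+h)=w_r(r+h+1)$ we get
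\begin{equation}\label{fold}
F_r(I)+F_{r+h}(I)-\Ft=\sum_{j\in\ZZ_h\setminus\{r,r+1\}}\nu(j)\,\bigl[w_r(j)+w_r(j+h)\bigr].
\end{equation}
The values $\nu(j)$ in this sum add up to $n-h<0$.

Choose a label in the orbit for which $\nu$ takes the value $1$ as rarely as possible. Then any two unequal neighbouring values of $\nu$ can be interchanged. If they differ by $1$, only one of $r,r+h$ is a wall, and the move there interchanges them. If they are $1$ and $-1$, the outcome $s_rI$ would replace them by $0,0$, against minimality. So the outcome is $s_rs_{r+h}I$, which interchanges them. Every rearrangement of $\nu$ thus occurs in the orbit.

Suppose that the value $1$ occurs. Then so does $-1$, and we place these two values at $r,r+1$. The average of \eqref{fold} over the arrangements of the other values is negative. For some arrangement the outcome must therefore be $s_rI$, a contradiction. Hence $\nu\le0$, which means that $I$ contains no pair $\{j,j+h\}$.

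For such $I$ we can reach $s_rs_{r+h}I$ for every $r$. This is clear if at most one of the two bonds is a wall. If both are, \eqref{fold} is negative before and after applying $s_r$, so we can apply $s_r$ and $s_{r+h}$ one at a time. The elements $s_rs_{r+h}$ generate the signed permutations of the $h$ pairs $\{j,j+h\}$ with an even number of sign changes. Since $n<h$, this group carries $I$ to $I_0$.

It remains to connect $(I_0,K)$ to $(I_0,K')$ when both lie in $\Omega_P$. The bond $n+h$ is a wall of neither $I_0$ nor $s_nI_0$, so collisions at the bond $n$ are performed singly. Two of them in succession restore $I_0$, while any element of $K$ moves down to a vacant neighbour and then any element moves up to a vacant neighbour.

Lift $K$ and $K'$ to increasing integer sequences with $q_{i+m}=q_i+L$ and $q'_{i+m}=q'_i+L$, indexed so that $\sum_{i=1}^mq_i=\sum_{i=1}^mq'_i$. If they differ, then $q_i>q'_i$ for some $i$. If $q_{i-1}=q_i-1$, the same inequality holds for $i-1$. Since $m<L$, some such $q_i$ can be lowered. In the same way some $q_i<q'_i$ can then be raised. This reduces $\sum_{i=1}^m|q_i-q'_i|$ by two. Hence $\Omega_P$ is a single orbit.

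\step2

A pair of labels related by the collision $(r,r')$ is specified by its \emph{spectators}: the sets $I'$ and $K'$ of $n-1$ and $m-1$ occupied modes outside the two bonds. We describe them by their coordinates $y$ and write $\Sigma$ for the sum of all these coordinates. The momentum is
\begin{equation}\label{mom}
P\equiv\Sigma+nr+mr'+1+\tfrac12(n+m-2)(L+1)\pmod L .
\end{equation}
We are free to choose $r$ and $r'$, so $P$ only prescribes the class of $\Sigma$ modulo $d=\gcd(L,n,m)$. In each class we shall find spectators such that
\begin{enumerate}
\item[(i)] no other spectators have the same two weights and the same $\Sigma$ modulo $L$;
\item[(ii)] $I'$ lies in $|y|\le n/2$ and is contained in $n$ consecutive modes.
\end{enumerate}

Let $k$ be $n$ or $m$. We call a set of $k-1$ coordinates \emph{tight} if it lies in the window $|y|\le k/2$ and any two of its elements differ by less than $k$. A set $S$ that has least weight among the $(k-1)$-sets with the same sum modulo $k$ is tight. To see this, suppose first that $\max S-\min S\ge k$. Then there are at least two vacancies between these extremes. If $y_1$ is the first and $y_2$ the last, the moves $y_1-1\to y_1$ and $y_2+1\to y_2$ keep the sum and lower the weight, by convexity. So $\max S-\min S<k$. If now $\max S>k/2$, replacing it by $\max S-k$ lowers the weight, and similarly if $\min S<-k/2$.

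A tight set meets all classes modulo $k$ but one. Let $y_0$, with $|y_0|\le k/2$, represent the missing class. The weight of the set is a constant minus $w(y_0)$. Its sum is
\begin{equation}\label{sums}
\begin{array}{ll}
-y_0, & \text{if } L-k \text{ is even},\\
-y_0\pm k/2, & \text{if } L-k \text{ is odd and } |y_0|<k/2,\\
0, & \text{if } L-k \text{ is odd and } |y_0|=k/2 .
\end{array}
\end{equation}
All classes of sums modulo $k$ occur. Since $2k\le L$, distinct tight sets of equal weight have distinct sums modulo $L$.

\vspace{2mm}
{\sl Case 1: $L-n$ or $L-m$ is odd.} For one such species, the lightest set of spectators is unique, and we take it. For the other species we take a lightest set among those that put $\Sigma$ in the required class. Any competitor in (i) has the same first set, and its second set is again a minimizer, hence tight. So (i) follows from \eqref{sums}, and (ii) is clear.

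\vspace{2mm}
{\sl Case 2: $L-n$ and $L-m$ are even.} The lightest sets $I'$ consist of the window without one of its ends. Their sums are $\pm\frac{n-1}2$. Among all pairs with such an $I'$ and with $\Sigma$ in the required class, we minimize the weight of $K'$. All minimizing $K'$ are tight and have the same $|y_0|$. The missing class may be shifted by multiples of $d$, so $|y_0|\ge\frac{m-d}2$.

The possible totals $\pm\frac{n-1}2\pm y_0$ lie in an interval shorter than $L$. So (i) holds unless $\Sigma=0$ and $|y_0|=\frac{n-1}2>0$. In that event $m-n<d$, which gives $m=n\geq2$, and the required class is $0$.

For this last possibility we take $I'$ with sum $\frac{m-1}2$, and
\[
K'=\{y:|y|\le\tfrac{m-3}2\}\cup\{\tfrac{m+1}2\}.
\]
This is possible because $L-m$ is even and larger than $m\ge2$. Now $\Sigma=m$, which is in the class $0$. Among sets that leave the window, only $K'$ and $-K'$ are this light. Sets inside the window have sums of modulus at most $\frac{m-1}2$. Every competitor therefore has $-m\le\Sigma<m$. Since $2m<L$, (i) holds again.

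\vspace{2mm}
Now choose $r,r'$ according to \eqref{mom}, let $f,f'$ be the weights of $I',K'$, and put $\gamma_0=\gamma(r,r';f,f')$. The second line of \eqref{gen} never applies to $\gamma_0$. It would require $L-1-n\ge n+1$ vacant modes of total weight $f$. But any $n+1$ modes weigh at least as much as the whole window $|y|\le n/2$, which weighs more than $I'$. By (i), $\gamma_0$ acts on $\Omega_P$ as a single transposition $(X_1\,X_2)$. We number the two labels so that their first sets are $I_1=I'\cup\{r\}$ and $I_2=I'\cup\{r+1\}$.

\step3

Call two labels equivalent if they are equal, or if the generators produce their transposition on $\Omega_P$. This is an equivalence relation, and the generators permute its classes. We shall show that every generator $\gamma\ne\gamma_0$ fixes $X_1$ or $X_2$. The class of $X_1$ and $X_2$ is then invariant, and by Step 1 it is all of $\Omega_P$.

Suppose first that $\gamma$ performs the same collision $(t,t')$ on $X_1$ and $X_2$. The bonds $r\pm1$ cannot be walls of both $I_1$ and $I_2$. If the bond $t$ is disjoint from $r$, then $F_t(I_1)=F_t(I_2)$ gives $w_t(r)=w_t(r+1)$, so $t=r+h$. Hence $t\in\{r,r+h\}$, and likewise $t'\in\{r',r'+h\}$.

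The collisions $(r,r'+h)$ and $(r+h,r')$ cannot be allowed on both labels, since in passing from $X_1$ to $X_2$ only one of their two walls is reversed. The collision $(r+h,r'+h)$ would change the spectators while keeping their weights and $\Sigma$, against (i). So $(t,t')=(r,r')$ and $\gamma=\gamma_0$.

The only other way to move both labels is to perform $(t,t')$ on $X_1$ and $(t+h,t'+h)$ on $X_2$. Then $F_t(I_1)+F_{t+h}(I_2)=\Ft$, that is,
\begin{equation}\label{chi}
\sum_{j\notin\{t,t+1\}}\chi(j)\,w_t(j)=0,\qquad \chi=1_{I_1}+1_{I_2+h}-1 .
\end{equation}
Since $t$ is a wall of both $I_1$ and $I_2+h$, the values $\chi(j)$ in \eqref{chi} add up to $2n-L\le-2$.

By (ii) and $n<h$, the sets $I'$ and $I'+h$ are disjoint and have no common wall. So $\chi$ can equal $1$ only at the modes $r$ and $r+h+1$, and the bond $t$ contains one of them. The other one has coordinate $|y|\le\frac32$ with respect to $t$. Thus \eqref{chi} has at most one positive term, and that term is at most $w(\frac32)$. If it is present, there are at least three negative terms, one of which has $|y|\ge\frac32$. In either case the sum is negative, a contradiction. This completes the proof of (B).

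\vspace{5mm}

We return to the original $N,M$ and prove (C). Let $E_X(U)$ be the energy on the sheet $X$ near $U=0$. The relation $E_X\equiv E_{X'}$ is invariant under $\Gamma$. By (B), the energies in $\Omega_P$ are either all different or all equal. In the second case $H$ would be a scalar at momentum $P$, by (A). This is impossible, because the interaction has the matrix element $\pm U/L$ between Slater determinants related by a collision. So the roots of $\det(E-H)$ at momentum $P$ are distinct functions, and monodromy permutes them in all possible ways. This gives irreducibility and the Galois group.

Suppose next that $E_X\equiv E_{X'}$ for labels $X=(I,K)$ and $X'=(\tilde I,\tilde K)$ of different momenta. By what was just shown, $X$ and $X'$ have the same stabilizer in $\Gamma$. By (B) we may assume that $K$ consists of consecutive modes. For generic fluxes, equality of the energies at $U=0$ gives $\sum_K\omega^j=\sum_{\tilde K}\omega^j$. Among all sets of $M$ modes, $K$ alone maximizes the component of this sum in its own direction. Hence $\tilde K=K$.

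If $r'$ is a wall of $K$, then $r'+h$ is not. So some generator $\gamma(r,r';f,f')$ moves $X$ exactly when $(r,r')$ is allowed on $X$, and the same holds for $X'$. It follows that $I$ and $\tilde I$ have the same oriented walls, so $X=X'$, a contradiction. The discriminant of $\det(E-H)$ on the whole sector is therefore a nonzero polynomial in $U$.

A subspace of momentum $P$ that is invariant under both the hopping term and the interaction gives a factor of $\det(E-H)$. So each momentum space is irreducible under this pair of operators. Different momentum spaces are inequivalent, because their spectra differ. Schur's lemma now gives the last claim of (C).

Finally, take any real $U$ and any real fluxes, for instance zero. Approach them through real parameters at which (A) holds and the spectrum is nondegenerate. There the normalized Bethe states form an orthonormal eigenbasis, and a subsequence converges to an orthonormal eigenbasis of the limiting hamiltonian. Together with (B), this proves the statement about limits made in the introduction.

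\appendix

\section{Branch points near the $SO(4)$ symmetric fluxes}

In this appendix we construct the generators \eqref{gen}. The argument uses only \eqref{QQ} and holds for all $1\le N,M\le L-1$. We work near $a=b=-1$, where the model is $SO(4)$ symmetric up to a gauge transformation. Given the bonds $r,r'$, put
\begin{equation}\label{uv}
u=\omega^{-r-1/2}e^{\frac iL\arcsin\ep\al},\qquad
v=\omega^{-r'-1/2}e^{\frac iL\arcsin\ep\be},\qquad U=-\tfrac12\Delta\,G .
\end{equation}
Here $\al>\be>0$ are fixed and $\al/\be$ is transcendental. After excluding finitely many ratios, the fluxes are generic for all small $\ep>0$. All estimates below are uniform for bounded $G$.

We have $a-a^{-1}=-2i\ep\al$ and $\tau_a=-2+\ep^2\al^2+O(\ep^4)$, and similarly for $b$. So \eqref{bound} applies with $\epsilon_0=O(\ep)$, and \eqref{taylor} becomes
\begin{equation}\label{Y}
Y=T+\frac{\ep G}2(\al W_B-\be W_A)-\frac{\ep^2G^2}{16}(\al^2-\be^2)(V_B-V_A)+O(\ep^4).
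\end{equation}

The zeros of the four polynomials cluster near the zeros of $T+2$. The numbers of zeros of $A$ and of $B$ in a cluster cannot change along a path in $G$. For odd $L$ there is a simple zero at $-2$, where these numbers fix the occupation. All other zeros are double:
\[
x_0=2\cos\theta,\qquad T+2=\ell^2(x-x_0)^2+\dots,\qquad \ell=\frac L{2\sin\theta},
\]
where $\theta\in(0,\pi)$ is an odd multiple of $\pi/L$. Such a cluster contains the two up modes $j$ with angle $\theta_j=2\pi(j-r-\frac12)/L=\pm\theta$, and the two corresponding down modes. The largest value $\ell_0$ of $\ell$ belongs to $\theta=\pi/L$, whose modes form the bonds $r,r'$. For even $L$ it also belongs to $\theta=\pi-\pi/L$, whose modes form the bonds $r+h,r'+h$.

\subsection{The equation for one cluster}

Let $x_*=x_0+O(\ep)$ be the critical point of $Y$ near $x_0$, and let $\ell_*^2=\frac12Y''(x_*)$, with $\ell_*$ near $\ell$. Put $\varsigma=|Y(x_*)+2|$. The zeros in the cluster lie within $O(\sqrt\varsigma+\ep)$ of $x_*$. Every term of $W_A(x_*)$ and $W_B(x_*)$ contains one such small factor. By \eqref{Y}, $\varsigma=O(\ep^2+\ep\sqrt\varsigma)$, so $\varsigma=O(\ep^2)$. All zeros are therefore within $O(\ep)$ of their limits.

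Suppose that $A$ has $1+e_A$ zeros in the cluster. If $e_A=1$, then $W_A=Y'-2(Y-\tau_a)\bar A'/\bar A$, and there is a similar formula for $e_A=-1$. At $x_*$ we thus have
\begin{equation}\label{loc0}
W_A=O(\ep^2),\quad W_A'=2\ell^2e_A+O(\ep),\quad V_A=2\ell^2+O(\ep)\qquad(e_A=\pm1).
\end{equation}
If $e_A=0$, write $A=(x-\mu)A_1$ and $\bar A=(x-\bar\mu)\bar A_1$, and define
\begin{equation}\label{J}
p=\frac{\ell_*(\mu-\bar\mu)}{2\ep},\qquad
J_A=\lim_{\ep\to0}\Bigl(\log\frac{A_1}{\bar A_1}\Bigr)'(x_0)
=\sum_{j\notin\text{cluster}}\frac{2\cdot1_I(j)-1}{x_0-2\cos\theta_j}.
\end{equation}
Solving $Y=\tau_a$ near $x_*$ gives $\tau_a-Y(x_*)=\ep^2p^2+O(\ep^4)$ and $\mu+\bar\mu=2x_*+O(\ep^2)$. Hence $A_1\bar A_1(x_*)=\ell_*^2+O(\ep^2)$. Differentiating the products, we find at $x_*$
\begin{equation}\label{loc1}
\begin{aligned}
W_A&=2\ep\ell_*p-\ep^2p^2J_A+O(\ep^3), & W_A'&=O(\ep),\\
V_A&=-2\ell_*^2+4\ep\ell pJ_A+O(\ep^2),\quad & W_A''&=2\ell^2J_A+O(\ep).
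\end{aligned}
\end{equation}
We define $e_B$, $q$ and $J_B$ from $B$ in the same way.

At $G=0$ we have $p\approx\pm\al$, and the sign is negative exactly when the occupied mode is the one at $+\theta$. The same holds for $q\approx\pm\be$. To find the monodromy we only have to follow these signs.

The condition $Y'(x_*)=0$ gives
\begin{equation}\label{xs}
x_*-x_0=-\tfrac12\ep G(\al e_B-\be e_A)+O(\ep^2).
\end{equation}
We put $g=\ell G$ and evaluate \eqref{Y} at $x_*$, using \eqref{loc0}--\eqref{xs}. If exactly one of $e_A,e_B$ vanishes, the result is
\[
(p-\tfrac12g\be)^2=\al^2+O(\ep)\qquad\text{or}\qquad(q+\tfrac12g\al)^2=\be^2+O(\ep).
\]
Such a cluster returns to its initial state after every loop.

If $e_A=e_B=0$, put $\Theta=\al J_B-\be J_A$. The second derivative of \eqref{Y} gives $\ell_*=\ell(1+\frac14\ep G\Theta)+O(\ep^2)$. We then obtain $p^2-q^2=\al^2-\be^2+O(\ep^2)$ and
\begin{gather*}
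\al^2-p^2-g(\al q-\be p)=\frac\ep\ell\,{\cal R}+O(\ep^2),\\
{\cal R}=\frac{g^2}4\Theta(\al q-\be p)-\frac g2(\al q^2J_B-\be p^2J_A)
-\frac{g^2}4(\al^2-\be^2)(qJ_B-pJ_A).
\end{gather*}
Let $\zeta=(p+q)/(\al-\be)$, so that $p-q=(\al+\be)/\zeta+O(\ep^2)$. Both $\zeta$ and $\zeta^{-1}$ are bounded, and the equation takes the form
\begin{equation}\label{main}
\Phi(\zeta)\,(\zeta-\zeta^{-1}+2g)=\frac\ep\ell\,{\cal R}+O(\ep^2),\qquad
\Phi=\tfrac14\bigl[(\al+\be)^2\zeta^{-1}-(\al-\be)^2\zeta\bigr].
\end{equation}
At $G=0$, the zeros $\pm\frac{\al+\be}{\al-\be}$ of $\Phi$ describe two electrons at the same angle. The values $\zeta=\pm1$ describe electrons at opposite angles. For $\ell=\ell_0$ the latter are the two states related by a collision.

The second factor in \eqref{main} has a double zero at $g=i$, $\zeta=-i$. There $p=i\be$ and $q=-i\al$, and substitution gives
\begin{equation}\label{val}
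\Phi=\tfrac i2(\al^2+\be^2),\qquad {\cal R}=\tfrac i2(\al^2+\be^2)\,\Theta .
\end{equation}

\subsection{The loops}

The real number $\Theta$ is constant along paths and takes finitely many values. Put
\begin{equation}\label{gT}
g_\Theta=i+\frac{\ep\,\Theta}{2\ell_0},\qquad \Theta_0=\al(2f'-\Ft)-\be(2f-\Ft).
\end{equation}
Let $\ell_0G$ run in a straight line from $0$ to $g_{\Theta_0}-i\ep c_0$, once around the circle of radius $\ep c_0$ about $g_{\Theta_0}$, and back. The constant $c_0>0$ is chosen so small that all other $g_\Theta$ lie outside the circle of twice this radius. An arbitrarily small deformation makes the loop avoid the zeros of $\delta$.

For every cluster, $g$ stays within $O(\ep)$ of the segment $[0,i\ell/\ell_0]$. For $g$ on this segment the zeros of the second factor in \eqref{main} lie on the unit circle, away from the zeros of $\Phi$. A solution that starts near a zero of $\Phi$ therefore stays there. The other solutions stay near the unit circle and satisfy
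\begin{equation}\label{circ}
\zeta-\zeta^{-1}=-2g+\frac{\ep{\cal R}}{\ell\Phi}+O(\ep^2),\qquad
(\zeta+\zeta^{-1})^2=4(1+g^2)+O(\ep).
\end{equation}
If $\ell<\ell_0$, then $1+g^2$ stays in the right half plane, away from zero. So $\zeta+\zeta^{-1}$ returns with the same sign.

Let $\ell=\ell_0$, and put $\eta=|g-i|+\ep$. Since $\zeta-\zeta^{-1}+2i=(\zeta+i)^2/\zeta$, equation \eqref{circ} gives $\zeta+i=O(\sqrt\eta)$. By \eqref{val}, ${\cal R}/\Phi=\Theta+O(\sqrt\eta)$, and so
\[
\zeta-\zeta^{-1}+2i=-2(g-g_\Theta)+O(\ep\sqrt\eta).
\]
Along the whole loop $|g-g_\Theta|$ is at least a constant times $\eta$, and $\eta\ge\ep$. We multiply by $\zeta-\zeta^{-1}-2i=-2(g+i)+O(\ep)$ and get
\[
(\zeta+\zeta^{-1})^2=4(g-g_\Theta)(g+i)\bigl(1+O(\sqrt\ep)\bigr).
\]
Thus $\zeta+\zeta^{-1}$ changes sign, and the collision is performed, exactly when $\Theta=\Theta_0$.

By \eqref{J} and \eqref{w}, $J_A=2F_r(I)-\Ft$ for $\theta=\pi/L$, and $J_A=\Ft-2F_{r+h}(I)$ for $\theta=\pi-\pi/L$. The same formulas hold for $J_B$ with $r'$ and $K$. These numbers are algebraic and $\al/\be$ is transcendental. Hence $\Theta=\Theta_0$ holds if and only if $J_A=2f-\Ft$ and $J_B=2f'-\Ft$. These are the conditions in \eqref{gen}, so the monodromy of the loop is $\gamma(r,r';f,f')$.

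\section{The sectors $M=N=1$ and $M=N=L/2$}

For $M=N=1$ we can check \eqref{gT} without the Bethe Ansatz. Take the fluxes \eqref{uv} and $P=r+r'+1$. The free energies are $Cx$, where $x$ runs over the zeros of $T-\tau$, with
\[
LC=\ep(\al+\be)+O(\ep^3),\qquad \tau=-2+\tfrac14\ep^2(\al-\be)^2+O(\ep^4).
\]
Apart from a constant shift, the interaction is the rank one matrix with all entries $U/L$. The secular equation is therefore
\[
U=LC\,\frac{T(x)-\tau}{T'(x)} .
\]
With $\xi=x-2\cos\frac\pi L$ we have $T+2=\ell_0^2\xi^2(1+\Ft\,\xi+\dots)$. The quotient has a critical point near $\xi_c=-i\ep(\al-\be)/(2\ell_0)$, with critical value $\xi_c(1-\Ft\,\xi_c)+O(\ep^3)$. The branch point thus lies at
\[
g=-\frac{2\ell_0U}\Delta=i-\frac{\ep(\al-\be)\Ft}{2\ell_0}+O(\ep^2).
\]
This agrees with \eqref{gT}, since here $J_A=J_B=-\Ft$.

For $M=N=h\ge2$ the system \eqref{QQ} has the additional symmetry
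\[
(A,\bar A,B,\bar B)(x)\ \longmapsto\ (-1)^h(\bar A,A,\bar B,B)(-x),
\]
which leaves all parameters fixed. It acts on labels by $(I,K)\mapsto(I^c+h,K^c+h)$ and commutes with $\Gamma$. Its fixed labels therefore form an invariant set. The label $(I,-I)\in\Omega_0$ is fixed if $I=\{1,\dots,h\}$, and is not fixed if $I$ contains both $0$ and $h$. So $\Gamma$ is not transitive on $\Omega_0$, and the condition $M<L/2$ in (B) cannot be dropped. Part (A) still holds in this sector, but we have not determined its monodromy group.

\begin{thebibliography}{99}
\bibitem{lw} E.H.~Lieb and F.Y.~Wu, Phys.\ Rev.\ Lett.\ {\bf20} (1968) 1445.
\bibitem{eks} F.H.L.~Essler, V.E.~Korepin and K.~Schoutens, Nucl.\ Phys.\ {\bf B384} (1992) 431, cond-mat/9209012.
\bibitem{taka} M.~Takahashi, Prog.\ Theor.\ Phys.\ {\bf47} (1972) 69.
\bibitem{deg} T.~Deguchi, F.H.L.~Essler, F.~G\"ohmann, A.~Kl\"umper, V.E.~Korepin and K.~Kusakabe, Phys.\ Rep.\ {\bf331} (2000) 197, cond-mat/9904398.
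\bibitem{nd} A.~Nishino and T.~Deguchi, cond-mat/0405546.
\bibitem{gold} P.S.~Goldbaum, cond-mat/0403736.
\bibitem{mnv} J.M.~Maillet, G.~Niccoli and L.~Vignoli, arXiv:1907.08124.
\bibitem{tv} V.~Tarasov and A.~Varchenko, Int.\ Math.\ Res.\ Notices (1995) 637.
\bibitem{mtv} E.~Mukhin, V.~Tarasov and A.~Varchenko, Commun.\ Math.\ Phys.\ {\bf288} (2009) 1.
\bibitem{clv} D.~Chernyak, S.~Leurent and D.~Volin, arXiv:2004.02865.
\bibitem{bw} C.M.~Bender and T.T.~Wu, Phys.\ Rev.\ {\bf184} (1969) 1231.
\bibitem{dt} P.~Dorey and R.~Tateo, Nucl.\ Phys.\ {\bf B482} (1996) 639.
\bibitem{pro} S.~Prolhac, J.\ Phys.\ {\bf A53} (2020) 445003.
\bibitem{bm} O.R.~Bellwood and W.J.~Munro, arXiv:2605.05589.
\bibitem{hl} O.J.~Heilmann and E.H.~Lieb, Ann.\ N.Y.\ Acad.\ Sci.\ {\bf172} (1971) 584.
\bibitem{yas} E.A.~Yuzbashyan, B.L.~Altshuler and B.S.~Shastry, J.\ Phys.\ {\bf A35} (2002) 7525, cond-mat/0201551.
\bibitem{ss} B.S.~Shastry and B.~Sutherland, Phys.\ Rev.\ Lett.\ {\bf65} (1990) 243.
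\bibitem{woy} F.~Woynarovich, J.\ Phys.\ {\bf C15} (1982) 85.
\bibitem{ccmt} A.~Cavagli\`a, M.~Cornagliotto, M.~Mattelliano and R.~Tateo, arXiv:1501.04651.
\bibitem{ev} S.~Ekhammar and D.~Volin, arXiv:2109.06164.
\bibitem{ps} G.P.~Pronko and Yu.G.~Stroganov, J.\ Phys.\ {\bf A32} (1999) 2333.
\end{thebibliography}

\end{document}
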